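\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newcommand{\bdd}{\partial}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\title{Null-homotopic knots and Property G}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ni has conjectured, following a question of Gabai, that a minimal genus Seifert surface for a null-homotopic knot still has minimal genus when it is capped off in the $0$-framed surgery. For knots in rational homology spheres we prove the orbifold form of this conjecture, for every cone order $q \geq 2$.

The conjecture itself is the case $q = 1$, and it is not settled here in full. We prove it whenever some least genus surface meets the dual knot in at most five points, or meets it with all the negative points consecutive.
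\end{abstract}

\maketitle

\section{Introductory remarks}

Gabai obtained Property R from a stronger statement about genus \cite{Ga2}:

\begin{thm}[Gabai] \label{thm:gabai}
The genus of a knot $K \subset S^3$ is the least genus of a non-separating surface in the manifold obtained by $0$-framed surgery on $K$.
\end{thm}

This fails for null-homologous knots in other manifolds. The boundary of a Mazur manifold, for example, contains a knot of positive genus whose $0$-framed surgery is $S^1 \times S^2$. No failure is known among null-homotopic knots. Gabai asked whether there is one, and Ni \cite[Conjecture 1.9]{Ni1} conjectured that there is not. Ni calls the conclusion Property G1. (Property G also includes a statement about fibering, conjectured by Boileau \cite[Problem 1.80]{Ki}, which will not be considered here.) In a rational homology sphere the conjecture reads:

\begin{conj}[Property G1] \label{conj:G}
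Suppose $K$ is a null-homotopic knot in a rational homology sphere $Y$, and $M$ is obtained by $0$-framed surgery on $K$. Then every non-separating surface $F \subset M$ has $\genus(F) \geq \genus(K)$.
\end{conj}

Ni \cite{Ni2}, extending work of Hom and Lidman \cite{HL}, proved the case in which $F$ is a sphere, and so the conjecture for knots of genus one. It is also known for special $Y$, such as L-spaces, and under a hypothesis on the $4$-genus of $K$; see \cite{Ni1}. The results below put no further condition on $Y$, on the genus of $K$, or on its $4$-genus.

Let $K' \subset M$ be the dual knot. A connected non-separating surface $F$ transverse to $K'$ can be oriented so that it meets $K'$ in $k+1$ positive points and $k$ negative points, for some $k \geq 0$. A {\em run} is a maximal set of negative points that are consecutive along $K'$. Let $\ell$ be the length of the longest run. For any null-homologous knot, tubing $F$ along arcs of $K'$ gives $\genus(K) \leq \genus(F) + k$. Conjecture \ref{conj:G} says that for a null-homotopic knot the term $k$ can be dropped. We show that more than half of it can.

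\begin{thm} \label{thm:main}
Suppose $K$ is a null-homotopic knot with irreducible exterior in a rational homology sphere, and $F$ is as above, with $k \geq 1$. Then
$$\genus(K) \leq \genus(F) + \min \left\{ \left\lfloor \frac{k-1}{2} \right\rfloor, \; k - \ell \right\}.$$
In particular $\genus(K) \leq \genus(F)$ if $|F \cap K'| \leq 5$, or if the negative points of $F \cap K'$ are consecutive.
\end{thm}

If $M$ is made into an orbifold by giving $K'$ cone angle $2\pi/q$, the complexity of $F$ becomes
$$-\chi_q(F) = -\chi(F) + \left(1 - \frac{1}{q}\right)|F \cap K'|.$$
Conjecture \ref{conj:G} asserts that a capped-off minimal genus Seifert surface minimizes $-\chi_1$. Every other order is covered by Theorem \ref{thm:main}:

\begin{cor} \label{cor:orbifold}
For $K$ as in Theorem \ref{thm:main} and any $q \geq 2$, the connected non-separating surfaces that minimize $-\chi_q$ are exactly the capped-off minimal genus Seifert surfaces.
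\end{cor}

The proof has two parts. The first is an Euler characteristic count on a singular disk bounded by $K$. It gives the bound $k - \ell$. The second borrows the main idea of Scharlemann and Thompson's work on Property 2R \cite{ST}, \cite{GST}: surgery on a curve in a surface compresses the surface, and a handle slide then passes the gain in genus to the other component of the link. Here the other component is an auxiliary unknot slid over $K$. It is again null-homotopic, and its intersections fall in a single run even when those of $K$ do not.

All manifolds will be compact and orientable. Throughout, $Y$ is a rational homology sphere, $E = Y - \eta(K)$ is the exterior of a null-homologous knot $K$, and $\lambda$ is its longitude. If $P \subset E$ is a surface whose boundary consists of longitudes, $\hat{P} \subset M$ is the surface obtained by capping it off with meridian disks of $\eta(K')$.

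\section{Turns and singular disks}

It will be useful to begin with links. Let $L \subset Y$ be a link with exterior $X$. Let $P \subset X$ be a properly embedded oriented surface that meets every torus of $\bdd X$, and suppose each component of $\bdd P$ crosses the meridian of its torus exactly once. Cut $X$ open along $P$ to get a manifold $N$. Then $\bdd N$ consists of two copies $P^+$, $P^-$ of $P$, together with the annuli into which $\bdd P$ divides $\bdd X$.

\begin{defin}
One of these annuli is a {\bf $+$turn} if both its boundary circles lie on $P^+$, a {\bf $-$turn} if both lie on $P^-$, and is {\bf straight} otherwise.
\end{defin}

Turns occur exactly between adjacent components of $\bdd P$ that have opposite orientations. So a torus that contains curves of both orientations contains turns of both kinds.

The next lemma has several ancestors. Tubing a surface along annuli in the boundary is a standard device, as in \cite[Chapter 2]{CGLS} and \cite{Wu}. Lackenby \cite{La} used singular planar surfaces to study surgery on null-homotopic knots. The role played by the pattern of signs will remind the reader of Klyachko's work on equations over groups \cite{Kl}.

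\begin{lemma} \label{lemma:key}
Suppose $\bdd X$ is incompressible and every component of $P$ has negative Euler characteristic. Suppose one $+$turn and one $-$turn have been chosen on each torus of $\bdd X$, and let $R^{\pm}$ be the union of $P^{\pm}$ with the chosen $\pm$turns. If both $R^+$ and $R^-$ are incompressible in $N$, then no component of $L$ is null-homotopic in $Y$.
\end{lemma}

\begin{proof}
By the Loop Theorem, $R^{\pm}$ is $\pi_1$-injective in $N$, and so is its subsurface $P^{\pm}$.

Suppose some component of $L$ is null-homotopic. Then there is a map $f: Q \to X$, where $Q$ is a disk with $n$ holes. The outer boundary of $Q$ goes to a curve in $\bdd X$ that is parallel to, and disjoint from, curves of $\bdd P$. The boundary of each hole goes to a meridian that crosses each curve of $\bdd P$ on its torus once. Choose $f$ so that $n$ is minimal. Since $\bdd X$ is incompressible, $n \geq 1$. Make $f$ transverse to $P$. Since $P^{\pm}$ is $\pi_1$-injective in $N$, we can redefine $f$ on innermost disks until no circle of $f^{-1}(P)$ bounds a disk in $Q$.

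\medskip

{\bf Claim:} No arc of $f^{-1}(P)$ maps to a path that is homotopic in $P$, rel endpoints, into $\bdd P$.

\medskip

Both ends of such an arc would map to the same curve of $\bdd P$, so they would lie on two different holes. At the two ends of any arc of $f^{-1}(P)$, the oriented boundary of $Q$ crosses $P$ in opposite directions. So these two holes map to oppositely oriented meridians of one torus. Homotope the arc into that torus and cut $Q$ along it. The two holes merge into one, whose boundary is null-homotopic in the torus. Capping it off lowers $n$ by two. This proves the claim.

\medskip

Cut $Q$ along $f^{-1}(P)$ and call the pieces {\em faces}. Each face maps into $N$. The arcs into which the boundaries of the holes are cut are the {\em corners} of the faces, and each corner maps to a spanning arc of one of the annuli in $\bdd N$. There are twice as many corners as there are arcs of $f^{-1}(P)$. So if the face $\Phi$ has $c(\Phi)$ corners,
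$$\sum_{\Phi} \big( c(\Phi) - 2\chi(\Phi) \big) = -2\chi(Q) = 2n - 2.$$
Each hole has exactly two corners on chosen turns. Call its other corners {\em ordinary}, and let $o(\Phi)$ be the number of ordinary corners of $\Phi$. Then
$$\sum_{\Phi} \big( o(\Phi) - 2\chi(\Phi) \big) = -2.$$
Hence some face $\Phi$ is a disk with at most one ordinary corner. Its boundary is neither the outer boundary of $Q$ nor a circle of $f^{-1}(P)$, so it has at least one corner.

The boundary of $\Phi$ passes between $P^+$ and $P^-$ exactly at its corners on straight annuli. These are therefore even in number. They are also ordinary, so there are none. With no loss, then, all the edges of $\Phi$ map to $P^+$ and all its corners map to $+$turns.

\medskip

{\bf Case 1:} $\Phi$ has no ordinary corner.

Then $f(\bdd \Phi)$ is a loop in $R^+$ that crosses at least one chosen turn. By the Claim, it is cyclically reduced with respect to the splitting of $\pi_1(R^+)$ along the cores of the chosen turns. So it is essential in $R^+$. But it is null-homotopic in $N$, a contradiction.

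\medskip

{\bf Case 2:} $\Phi$ has one ordinary corner, on a $+$turn $A$.

The rest of $\bdd \Phi$ maps to a path in $R^+$ that joins the two circles of $\bdd A$ and is homotopic in $N$ to a spanning arc of $A$. Based by this path, the two circles represent the same element of $\pi_1(N)$, and hence of $\pi_1(R^+)$. But distinct boundary components of a surface are homotopic only in an annulus, and every component of $R^+$ has negative Euler characteristic.
\end{proof}

\section{Trading intersections for genus}

Now take $L = K$. In this section $E$ need not be irreducible. If $\bdd E$ compresses then $K$ bounds a disk and there is nothing to prove, so we assume that $\bdd E$ is incompressible.

The group $H_2(E, \bdd E) \cong \mathbb{Z}$ is generated by the class $z$ of a Seifert surface. A connected oriented surface in $E$ represents $0$ if it separates and $\pm z$ if it does not.

\begin{defin}
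A surface $P \subset E$ is {\bf admissible} if it is connected, its boundary consists of longitudes, and it represents $z$.
\end{defin}

These are just the surfaces $F \cap E$, for $F$ as in Theorem \ref{thm:main}. We carry over the notation $k(P)$, $\ell(P)$ and the notion of a run, now for the negatively oriented components of $\bdd P$. The Seifert surfaces are the admissible surfaces with $k = 0$, and for them we set $\ell = 0$. Each run has a $+$turn at one end and a $-$turn at the other. In particular, different turns of the same sign abut different runs.

Say that a $\pm$turn $A$ is {\em bad} if $P^{\pm} \cup A$ is compressible in $N$. Lemma \ref{lemma:key} gives:

\begin{cor} \label{cor:bad}
If $K$ is null-homotopic and $P$ is admissible with $k(P) \geq 1$, then either every $+$turn is bad or every $-$turn is bad.
\end{cor}

The two signs play symmetric roles, so we describe only what happens at a bad $+$turn.

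\begin{lemma} \label{lemma:move}
Suppose $A$ is a bad $+$turn for an admissible surface $P$, and $\delta \subset N$ is a compressing disk for $P^+ \cup A$. Then there is an admissible surface $P'$ whose boundary is, up to a small isotopy, a subset of $\bdd P - \bdd A$, and either
\begin{enumerate}
\item $\genus(P') \leq \genus(P)$, or
\item $\genus(P') = \genus(P) + 1$, and $\bdd \delta$ cuts off from $P^+ \cup A$ a planar surface $\Sigma_0$. The other boundary components of $\Sigma_0$ are the boundaries of one or more $+$turns different from $A$, and $P'$ is obtained from $P^+ \cup A$ by replacing $\Sigma_0$ with $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push $P^+ \cup A$ slightly into $N$. The result $P_A$ is admissible and has genus one more than $P$. (In $M$, it is $\hat{P}$ tubed along an arc of $K'$.) Compress $P_A$ along $\delta$.

If $\bdd \delta$ is non-separating in $P_A$, the result satisfies (1). Otherwise there are two components, whose classes add up to $z$. So one of them, $P'$, is admissible, and the other, $\Sigma$, separates $E$. If $\Sigma$ has positive genus then again (1) holds.

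Suppose $\Sigma$ is planar. It has boundary, since $\bdd \delta$ is essential in $P_A$. It is disjoint from the connected surface $P$, so it cuts off a submanifold $B \subset E$ that is disjoint from $P$. Each curve of $\bdd \Sigma$ is a push-off of a curve of $\bdd P$ to the $+$ side, and $B$ lies on the side of the push-off away from that curve. Thus each annulus of $B \cap \bdd E$ lies in an annulus of $\bdd E - \bdd P$ that has both its ends on $P^+$. So $\bdd \Sigma$ consists of the boundaries of $+$turns. These do not include $A$, whose boundary is no longer present in $P_A$.
\end{proof}

In case (1), $k(P') \leq k(P) - 1$. In case (2), negative curves have been removed from at least two different runs, so $k(P') \leq k(P) - 2$.

\begin{prop} \label{prop:run}
If $K$ is null-homotopic and $P$ is admissible, then
$$\genus(K) \leq \genus(P) + k(P) - \ell(P).$$
\end{prop}

\begin{proof}
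Induct on $k(P)$. When $k(P) = 0$, $P$ is a Seifert surface. Otherwise, Corollary \ref{cor:bad} and Lemma \ref{lemma:move} give a surface $P'$ with $k(P') < k(P)$. Fix a longest run of $P$. Its surviving curves are still consecutive in $\bdd P'$, so $k(P') - \ell(P')$ is at most the number of surviving negative curves outside that run. Hence $k - \ell$ does not increase in case (1). In case (2) it drops by at least one, which pays for the increase in genus.
\end{proof}

\section{Handle slides and compressing disks}

From now on $K$ is null-homotopic and $E$ is irreducible. Let $S$ be a minimal genus Seifert surface for $K$, of genus $g \geq 1$. Conjecture \ref{conj:G} would imply that $\hat{S}$ is incompressible in $M$.

Suppose instead that $D \subset M$ is a compressing disk for $\hat{S}$ that meets $K'$ transversally in $m$ points. We may assume that $c = \bdd D$ lies in $S$. Since $S$ is incompressible in $E$, $m \geq 1$. Compressing $\hat{S}$ along $D$ lowers the genus, but the $2m$ new intersections with $K'$ are badly arranged for Proposition \ref{prop:run}. When $D$ meets $K'$ always with the same sign, for example, they make $m$ runs of length one.

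The way out is suggested by \cite[Lemma 4.1 and Theorem 3.3]{ST}. The curve $c$ is unknotted in $M$, so the link $K \cup c \subset Y$ can be obtained by sliding a split unknot over $K$. By the Surgery Principle of \cite{ST}, surgery on $c$ compresses $S$ without adding any intersections with $K'$. So we shift attention from $K$ to $c$, and use $S$ and $D$ to build a surface of small genus for $c$.

We need the Thurston norm $x$, a seminorm on second homology \cite{Th}, and the following theorem of Gabai \cite[Corollary 2.4]{Ga1}.

\begin{thm}[Gabai] \label{thm:fill}
Let $X$ be a Haken manifold whose boundary is a union of tori, and let $G \subset X$ be a norm-minimizing surface that is disjoint from a component of $\bdd X$. Then $G$ remains norm-minimizing in every Dehn filling of that component, with at most one exception.
\end{thm}

\begin{thm} \label{thm:disk}
A compressing disk for $\hat{S}$ in $M$ meets $K'$ in at least three points, and these do not all have the same sign.
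\end{thm}

\begin{proof}
Let $D$, $c$ and $m$ be as above, and let $X = E - \eta(c)$. The curve $c$ is homotopically essential in the irreducible manifold $E$, so $X$ is irreducible. Since $\bdd X$ consists of two tori, it is incompressible.

Put $S' = S \cap X$ and $D' = D \cap X$. These are disjoint surfaces. On $\bdd \eta(c)$, $S'$ has two oppositely oriented boundary curves and $D'$ has one, all three of the same integral slope $\sigma$. On $\bdd \eta(K)$, $S'$ has one boundary curve and $D'$ has $m$. The surface $D'$ is planar, with $\chi(D') = 1 - m$. It shows that $c$ is a product of conjugates of $\lambda^{\pm 1}$, so $c$ is null-homotopic in $Y$.

The class $[S']$ has trivial boundary on $\bdd \eta(c)$. A norm-minimizing representative can therefore be tubed along $\bdd \eta(c)$, without changing its norm, into a surface in $E$ that represents $z$. Hence
\begin{equation} \label{eq:norm}
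x_X([S']) = 2g - 1.
\end{equation}
There are two cases to rule out.

\medskip

{\bf Case 1:} All points of $D \cap K'$ have the same sign.

Suppose first that $c$ separates $S$. The union of $D$ with the part of $S$ that does not contain $\bdd S$ is a connected closed surface in $M$, of genus less than $g$. It has algebraic intersection $\pm m$ with $K'$, so $m = 1$. It then gives a Seifert surface of genus less than $g$, which is impossible. So $S'$ is connected.

Orient $D'$ so that its boundary on $\bdd \eta(K)$ is $-m\lambda$, and take $D'$ together with $m$ parallel copies of $S'$. On $\bdd \eta(K)$ we see $m$ consecutive positive curves followed by $m$ negative curves. Join them in pairs by nested annuli, pushed into $X$. The result is a connected oriented surface $T \subset X$ that is disjoint from $\bdd \eta(K)$, with
$$[T] = m[S'] + [D'], \qquad \chi(T) = 1 - 2mg.$$
It has $2m + 1$ boundary components, so $\genus(T) = m(g-1)$.

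Going once around $\bdd \eta(c)$, we meet $m$ curves of $\bdd T$ with one orientation, then the curve from $D'$, then $m$ curves with the other orientation. So $\sigma$ is the longitude of $c$. With a suitable orientation of $c$, the surface $T$ is admissible for the knot $c \subset Y$ and its negative curves form a single run. Proposition \ref{prop:run}, applied to the null-homotopic knot $c$, gives
$$\genus(c) \leq m(g-1).$$

Next we bring this estimate back to $X$. Let $G \subset X$ be a norm-minimizing surface in the class $[T]$. After tubing we may assume that $G$ is disjoint from $\bdd \eta(K)$. Some component of $G$ has an odd number of boundary curves of slope $\sigma$. It is not a disk, so it has negative Euler characteristic. When $\bdd \eta(K)$ is filled along $\lambda$, the slope $\sigma$ bounds a disk, and this component compresses. So $\lambda$ is the exceptional slope in Theorem \ref{thm:fill}, and $G$ remains norm-minimizing in the meridional filling $Y - \eta(c)$. Thus
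$$x_X([T]) \leq \max \{ 2m(g-1) - 1, \; 0 \}.$$
By (\ref{eq:norm}) and the triangle inequality,
$$m(2g - 1) \leq x_X([T]) + x_X([D']) \leq \max \{ 2m(g-1) - 1, \; 0 \} + m - 1.$$
The right side is $m(2g-1) - 2$ if $g \geq 2$, and is $m - 1$ if $g = 1$. Either way we have a contradiction.

\medskip

{\bf Case 2:} $m = 2$, and the two points have opposite signs.

Now $D'$ is a pair of pants. Each of the classes $[S'] \pm [D']$ has boundary $\lambda$ on $\bdd \eta(K)$ and $\pm\sigma$ on $\bdd \eta(c)$. A norm-minimizing representative has an odd number of boundary curves on each torus, so its norm is even. The two norms are each at most $2g$, and by (\ref{eq:norm}) their sum is at least $4g - 2$. So one of them is $2g$. Orient $D'$ accordingly. Then $P = S' \cup D'$ is norm-minimizing in $X$, and all its components have negative Euler characteristic.

On each torus of $\bdd X$, $P$ has three boundary curves, not all oriented alike. So each torus contains one $+$turn and one $-$turn. The surfaces $R^{\pm}$ of Lemma \ref{lemma:key}, pushed into $N$, have the same homology class and Euler characteristic as $P$, and their components have negative Euler characteristic. They are therefore norm-minimizing, hence incompressible. Lemma \ref{lemma:key}, applied to the link $K \cup c$, contradicts the hypothesis that $K$ is null-homotopic.
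\end{proof}

The case $m = 1$ extends to null-homotopic knots a theorem that Fenley \cite{Fe} proved for knots in $S^3$:

\begin{cor}
If $E$ is hyperbolic and $K$ is not fibered, then every minimal genus Seifert surface for $K$ is quasi-Fuchsian.
\end{cor}

\begin{proof}
An incompressible non-separating surface $S$ that is neither a fiber nor quasi-Fuchsian contains an accidental parabolic. There is then an embedded annulus, with interior disjoint from $S$, running from an essential non-peripheral curve of $S$ to $\bdd E$; see \cite{CL}. Its end on $\bdd E$ is disjoint from $\bdd S$, so it is a longitude. Capping off that end gives a compressing disk for $\hat{S}$ that meets $K'$ once.
\end{proof}

\section{Could there be a counterexample with five intersections?}

The first pattern of signs that escapes Proposition \ref{prop:run} is $(+,+,-,+,-)$. We show that a counterexample with this pattern would produce a disk of the kind just excluded.

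Two standard facts about compression bodies will be used. First, suppose $R$ is a subsurface of the boundary of an irreducible manifold $N$. Compress $R$ as far as possible and cap off any spheres. The resulting compression body contains, up to isotopy, every compressing disk for $R$ \cite{Bo}. Second, suppose a compression body is obtained from $R \times I$ by attaching one $2$-handle, along a curve $\gamma$. If $\gamma$ separates, it is the only essential curve in $R$ that bounds a disk. If not, every other essential curve that bounds a disk is the boundary of a punctured torus containing $\gamma$; see \cite{BV}.

\begin{prop} \label{prop:five}
If $P$ is admissible and $k(P) \leq 2$, then $\genus(K) \leq \genus(P)$.
\end{prop}

\begin{proof}
Choose $P$ to have least genus among admissible surfaces with $k \leq 2$, and suppose $\genus(P) < \genus(K)$. By Proposition \ref{prop:run}, every admissible surface with $k \leq 1$ has genus greater than $\genus(P)$, and $P$ has two runs of length one. It follows that case (1) of Lemma \ref{lemma:move} never applies to $P$. It also follows that $P$ is incompressible, since a compression would give an admissible surface with smaller genus, or with the same genus and smaller $k$. So $N$ is irreducible.

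By Corollary \ref{cor:bad} we may assume that both $+$turns $A$, $A'$ are bad. Let $a$, $a'$ be their cores, and let $R = P^+ \cup A \cup A'$, a surface with one boundary component. The curves $a$ and $a'$ are not parallel in $R$, since $P$ is connected.

Let $\delta$ be a compressing disk for $P^+ \cup A$. By Lemma \ref{lemma:move}(2), $\bdd \delta$ and the two circles of $\bdd A'$ bound a pair of pants $\Sigma_0$. So $\bdd \delta$ bounds the punctured torus $J' = \Sigma_0 \cup A' \subset R$, which contains $a'$. Symmetrically, there is a punctured torus $J \subset R$ that contains $a$ and whose boundary bounds a disk in $N$.

Compressing $R$ along $\delta$ gives a torus together with a Seifert surface $S$ of genus $\genus(P) + 1$. This Seifert surface has minimal genus, so it is incompressible.

\medskip

{\bf Claim:} After an isotopy of $\delta$, the curve $a$ meets $J'$ in a single arc.

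\medskip

Suppose the torus does not compress further. Then $\bdd \delta$ is the only essential curve in $R$ that bounds a disk in $N$, so $J$ is isotopic to $J'$. But disjoint non-separating curves in a punctured torus are parallel, and $a$, $a'$ are not.

So the torus compresses. The maximal compression body for $R$ is then obtained by attaching one $2$-handle along a non-separating curve $\gamma$, and $\gamma$ is isotopic into both $J$ and $J'$. Take $a$, $a'$, $\gamma$, $\bdd J$ and $\bdd J'$ to be geodesics in a hyperbolic metric on $R$. Put $p = |\gamma \cap a|$ and $p' = |\gamma \cap a'|$. Neither is zero. For otherwise $\gamma$ would be parallel to $a$ in $J$, or to $a'$ in $J'$, and $\lambda$ would bound a disk in $E$.

The curve $a$ meets $J'$ in some number $r$ of essential arcs, all disjoint from $a'$. Every such arc in the punctured torus $J'$ has the slope of $a'$, and so crosses $\gamma$ exactly $p'$ times. Thus $p = rp'$. Symmetrically $p' = r'p$ for some integer $r'$. Hence $r = 1$, proving the claim.

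\medskip

Now work in $M$, with the tubed surface $\hat{P}_A$ from the proof of Lemma \ref{lemma:move}. The curve $a$ bounds a meridian disk $D_A$ of the tube, which meets $K'$ once. The surface $\hat{S}$ is obtained from $\hat{P}_A$ by replacing the disk $\hat{\Sigma}_0$ with $\delta$. The arc $a \cap \Sigma_0$ cuts $\hat{\Sigma}_0$ into two disks, each meeting $K'$ once. Let $D_0$ be one of them.

Then $D = D_A \cup D_0$ is a disk that meets $\hat{S}$ exactly in $\bdd D$ and meets $K'$ twice. Its boundary misses the interior of $\hat{\Sigma}_0$ and is isotopic in $\hat{P}_A$ to the non-separating curve $a$. So $\bdd D$ is non-separating in $\hat{S}$. This contradicts Theorem \ref{thm:disk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P = F \cap E$. The bound $k - \ell$ is Proposition \ref{prop:run}. We prove the bound $\lfloor (k-1)/2 \rfloor$ by induction on $k$. For $k = 1, 2$ it is Proposition \ref{prop:five}.

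For $k \geq 3$, apply Corollary \ref{cor:bad} and Lemma \ref{lemma:move} to get $P'$. In case (1) the genus does not rise and $k$ drops. In case (2) the genus rises by one and $k$ drops by at least two. If $k(P') \geq 1$, the inductive hypothesis gives the bound in either case. If $k(P') = 0$, then
$$\genus(K) \leq \genus(P') \leq \genus(P) + 1 \leq \genus(P) + \lfloor (k-1)/2 \rfloor. \qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orbifold}]
Let $t = 1 - 1/q$, so $t \geq 1/2$. Then
$$-\chi_q(F) = 2\big(\genus(F) + tk\big) - 2 + t.$$
If $k \geq 1$, Theorem \ref{thm:main} gives $\genus(F) + tk \geq \genus(F) + k/2 > \genus(K)$. If $k = 0$, then $F$ is a capped-off Seifert surface, so $\genus(F) \geq \genus(K)$, with equality exactly when that Seifert surface has minimal genus.
\end{proof}

\bigskip

{\bf Afterword:} All that separates Theorem \ref{thm:main} from Conjecture \ref{conj:G} is the genus spent in case (2) of Lemma \ref{lemma:move}, where the tube added for one turn also swallows another. In Proposition \ref{prop:five} that expense is recovered, because a single such step already yields a minimal genus Seifert surface with a twice-punctured compressing disk. With more turns the step may yield neither. The first case left open is that of a surface meeting $K'$ in seven points.

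\end{document}
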